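\documentclass[conference,10pt,onecolumn]{IEEEtran}
\usepackage{cite,amssymb,amsthm,algorithm}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\whcS}{\widehat{\cS}}
\newcommand{\wha}{\widehat{\alpha}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\CN}{\textsf{CN}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Model Selection: Explicit Designs That Attain the Exact Threshold on Every Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
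Model selection asks for the locations of the nonzero entries of a sparse vector, given a few noisy linear measurements of it. Existing guarantees for deterministic designs at the optimal noise level either exclude some supports or stop far short of linear sparsity. This paper removes both restrictions at an arbitrarily small cost in signal-to-noise ratio. For fixed $\eps>0$, large $\cC$, and $\cC^{\eps}\le K\le\cC^{1-\eps}$, it constructs in deterministic polynomial time an $N\times\cC$ design with unit-norm columns and $N\le K^{1+\eps}$. Under complex Gaussian noise of variance $\sigma^2$, a polynomial-time algorithm then recovers the support of every vector with $k\le K$ nonzero entries of magnitude at least $(1+\eps)\sigma(\sqrt{\log\cC}+\sqrt{\log k})$. The algorithm is not told $k$, and the only randomness is the noise. The threshold is exact: with $1-\eps$ in place of $1+\eps$, no algorithm succeeds for any design with unit-norm columns, however many rows it has. Finally, a reweighting of the same design estimates every $K$-sparse vector with the sharp minimax constant of the identity matrix.
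\end{abstract}

\section{Introduction}
Many high-dimensional inference problems reduce to the linear model $f=\Phi\alpha+\eta$. The design $\Phi$ is an $N\times\cC$ matrix with unit-norm columns, the noise $\eta$ is distributed as $\CN(0,\sigma^2I)$, and the unknown $\alpha\in\C^{\cC}$ has only $k\ll\cC$ nonzero entries, the smallest of magnitude $\alpha_{\min}$. The identity design, which measures each entry separately, supplies a benchmark for each of the two basic tasks:
\begin{itemize}
\item[] \textbf{[Estimation]} The minimax squared error is asymptotic to $\sigma^2k\log(\cC/k)$ \cite{djhs}.
\item[] \textbf{[Model Selection]} Exact recovery of the support has a sharp threshold at $\alpha_{\min}=\sigma(\sqrt{\log\cC}+\sqrt{\log k})$ \cite{gjwy,bnst}.
\end{itemize}
(The constants are adjusted here for complex noise.) Random designs can compete with these benchmarks using only slightly more than $k$ rows \cite{frg,wainwright,ndaoud,su}. In this paper, we ask whether \emph{a design that can be written down deterministically can do so for every sparse vector}.

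One line of work treats deterministic designs by making the support random. Cand\`es and Plan \cite{cp} show that the lasso selects the correct model when $\alpha_{\min}$ is a large multiple of $\sigma\sqrt{\log\cC}$, under checkable conditions on $\Phi$, if the support and the signs are random. Bajwa, Calderbank, and Jafarpour \cite{bcj}, whose paper is our starting point, dispense with random signs by analyzing one-step thresholding through the worst-case coherence $\mu$ and the average coherence. Their selector does not need to know $k$. However, it needs $\alpha_{\min}$ to exceed a multiple of $\max\{\sigma,\mu\|\alpha\|_2\}\sqrt{\log\cC}$, which has the optimal order only at low signal-to-noise ratio. Neither result says whether a particular support is recovered.

A second line covers all supports through the restricted isometry property (RIP). Under that property, the order $\sigma\sqrt{\log\cC}$ is attainable in polynomial time \cite{zhang}. Constructing such matrices explicitly is a well-known problem \cite{tao}. Coherence bounds stop at $k$ of order $\sqrt N$ \cite{devore}. Bourgain et al.\ \cite{bdfkk} passed the exponent $1/2$ by a small amount, and K\"ummerle and Mixon \cite{km} recently reached $k=N^{2/3-o(1)}$, for a family in which $\cC/N$ grows logarithmically.

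Finally, extractors and expanders give explicit designs with nearly linear sparsity for noiseless recovery and for error measured in $\ell_1$ \cite{indyk08,bgiks,guv}; see \cite{decastro} for the lasso on such designs. These guarantees do not yield exact model selection at the level $\sigma\sqrt{\log\cC}$.

\subsection{Our Contributions}
Theorem~\ref{thm:select} gives an explicit design with $K^{1+\eps}$ rows that meets the model-selection benchmark, up to a factor $1+\eps$, for every vector with at most $K$ nonzero entries. The number of columns can be any fixed power of $K$ greater than one. Theorem~\ref{thm:converse} shows that no design beats this benchmark, and Theorem~\ref{thm:estimate} meets the estimation benchmark. To our knowledge, no previously published explicit design achieves exact selection on every support beyond $K=N^{2/3}$, even if a constant factor in $\alpha_{\min}$ is conceded.

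Several ingredients are borrowed. Hashing coordinates into cells and applying an incoherent matrix inside each cell, at a sequence of scales, comes from the Euclidean sections of Indyk \cite{indyk07} and Guruswami, Lee, and Razborov \cite{glr}. Our hash functions apply Raz's condenser \cite{raz} repeatedly with fresh seeds, in the manner of Wigderson and Zuckerman \cite{wz}. The inner matrices are DeVore's \cite{devore}, and the refitting step is that of multi-stage convex relaxation \cite{zhang}. What is new is the division of energy among the scales, together with a selector that decides separately for each coordinate which scales to trust. This is what gives the exact constant without the RIP.

\section{Main Result}\label{sec:main}
\subsection{Problem Setup}
The vector $\alpha$ is deterministic, with support $\cS$ and order $k=|\cS|$. The noise level $\sigma$ is known. The design is built for an upper bound $K$ on the order, and $k$ itself is unknown. Logarithms are natural, $[n]\doteq\{1,\dots,n\}$, and
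\[
L\doteq\log\cC,\qquad A_k\doteq\sqrt{\log\cC}+\sqrt{\log k}.
\]
We fix $\eps\in(0,1/2)$, assume $\cC^\eps\le K\le\cC^{1-\eps}$, and put
\begin{equation}\label{eq:constants}
\delta\doteq\eps^3/400,\qquad\theta\doteq\eps\sqrt\delta/2,\qquad\gamma\doteq\theta^2/75,\qquad\Lambda\doteq\cC^\delta.
\end{equation}
Throughout, $\cC$ is sufficiently large in terms of $\eps$, and implied constants depend only on $\eps$. The notation $a\lesssim b$ means $a\le L^{O(1)}b$. In particular, a factor hidden by $\lesssim$ is smaller than any fixed positive power of $\Lambda$.

\subsection{The Multilevel Design and Its Implications}
We use one result from pseudorandomness. It is due to Raz \cite{raz}, building on \cite{bkssw}; see also \cite[Theorem~2.25]{li}. A distribution has min-entropy at least $b$ if no point has probability above $2^{-b}$.

\begin{fact}[Condensers with constant seed length]\label{fact:con}
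For every $\zeta\in(0,1)$ there are constants $D_0$ and $c_0>0$ with the following property. For all large $n$ there is a polynomial-time computable map $\Con:\{0,1\}^n\times[D_0]\to\{0,1\}^m$, with $m\ge c_0n$, such that if $X$ has min-entropy at least $\zeta n$ and $Y$ is independent and uniform on $[D_0]$, then $\Con(X,Y)$ is within total variation distance $\zeta$ of a distribution with min-entropy at least $(1-\zeta)m$.
\end{fact}

Take $\zeta=\gamma\delta/2$ and $n=\lceil\log_2\cC\rceil$. Identify the column indices with distinct $n$-bit strings and the outputs with $[Q]$, where $Q\doteq2^m$. Let $T$ be the least integer with $Q^T\ge K$. A \emph{seed} is a tuple $y\in[D_0]^T$, and there are $D\doteq D_0^T$ seeds. Both $T$ and $D$ are $O(1)$.

A \emph{channel} is a pair $c=(t,y)$ consisting of a \emph{level} $t\in[T]$ and a seed. In this channel, index $i$ receives the \emph{label}
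\[
H_{t,y}(i)\doteq\big(\Con(i,y_1),\dots,\Con(i,y_t)\big)\in[Q]^t,
\]
and the indices that share a label form a \emph{cell}.

Let $q_t$ be the least power of two with $q_t^2\ge\Lambda^{19}K/Q^t$. Regard the bits of $i$ as the coefficients of a polynomial over $\mathbb F_{q_t}$. Let $\psi_{t,i}\in\mathbb R^{q_t^2}$ be the indicator of the graph of this polynomial, divided by $\sqrt{q_t}$.

\begin{definition}[The Multilevel Design]
For $c=(t,y)$, let $\Phi_c$ be the $Q^tq_t^2\times\cC$ matrix with columns $\varphi_{c,i}\doteq e_{H_{t,y}(i)}\otimes\psi_{t,i}$. Given positive weights $w_1,\dots,w_T$ with sum one, set $p_c\doteq w_t/D$. The multilevel design $\Phi$ is the vertical stack of the matrices $\sqrt{p_c}\,\Phi_c$.
\end{definition}

The columns $\varphi_i$ of $\Phi$ have unit norm. For model selection we use the weights
\begin{equation}\label{eq:weights}
w_t=\frac{4\log Q}{A_K^2}\quad(t<T),\qquad w_T=1-\sum_{t<T}w_t.
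\end{equation}

The selector needs four more pieces of notation.
\begin{itemize}
\item The vector $f_c$ is the block of $f$ in channel $c$, divided by $\sqrt{p_c}$.
\item A set $F$ \emph{crowds} $i$ at level $t$ if, for more than a $2\gamma$ fraction of the seeds $y$, the cell of $i$ in channel $(t,y)$ contains more than $M_t\doteq\Lambda^{10}K/Q^t$ members of $F$.
\item The \emph{trimmed mean} of a weighted list of real numbers is $(1-6\gamma)^{-1}\int_{3\gamma}^{1-3\gamma}\chi(v)\,dv$, where $\chi$ is its quantile function. For complex numbers, we trim the real and imaginary parts separately.
\item For $1\le s<x\le T+1$, we set
\[
W_{s,x}\doteq\sum_{s\le t<x}w_t,\qquad
R_{s,x}\doteq\begin{cases}Q^{x-s},&x\le T,\\ \Lambda\cC/Q^{s-1},&x=T+1.\end{cases}
\]
\end{itemize}

\begin{algorithm}[t]
\caption{The Multilevel Thresholding (MLT) Algorithm for Model Selection}
\label{alg:mlt}
\textbf{Input:} The multilevel design $\Phi$, the vector $f$, and $\sigma$.\\
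Set $F=\emptyset$ and $\lambda=4\sigma\sqrt L$. For $s=T,T-1,\dots,1$, perform round $s$:
\begin{enumerate}
\item Let $\wha$ minimize $\|f-\Phi a\|_2^2+2\lambda\sum_{i\notin F}|a_i|$ over $a\in\C^\cC$.
\item For all $c$ and $i$, compute $z_{c,i}\doteq\wha_i+\varphi_{c,i}^\tH(f_c-\Phi_c\wha)$.
\item Let $x(i)$ be the least level $t\ge s$ at which $F$ crowds $i$, or $T+1$ if there is none. If $x(i)>s$, let $u_i$ be the trimmed mean of the $z_{c,i}$ over the channels of levels $s,\dots,x(i)-1$, with weights proportional to $p_c$.
\item Replace $F$ by the set of $i$ with $x(i)>s$ and $\sqrt{W_{s,x(i)}}\,|u_i|>\sigma\big(\sqrt{\log R_{s,x(i)}}+\theta\sqrt L\big)$.
\end{enumerate}
\textbf{Output:} $\whcS\doteq F$.
\end{algorithm}

Algorithm~\ref{alg:mlt} solves $O(1)$ lasso problems and otherwise performs polynomially many arithmetic operations. Our main result is the following.

\begin{theorem}\label{thm:select}
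Fix $\eps\in(0,1/2)$, let $\cC$ be sufficiently large, and let $\cC^\eps\le K\le\cC^{1-\eps}$. The multilevel design with weights \eqref{eq:weights} can be constructed in deterministic polynomial time and has $N\le K^{1+\eps}$ rows. For every $\alpha\in\C^\cC$ with $1\le k=\|\alpha\|_0\le K$ and
\[
\alpha_{\min}\ge(1+\eps)\,\sigma\big(\sqrt{\log\cC}+\sqrt{\log k}\big),
\]
the MLT satisfies $\Pr(\whcS\ne\supp(\alpha))\le\cC^{-\eps^3/800}$.
\end{theorem}

Neither more measurements nor more computation can lower this threshold.

\begin{theorem}\label{thm:converse}
Fix $\eps\in(0,1/2)$ and let $1\le k\le\cC^{1-\eps}$. Consider any design with $\cC$ unit-norm columns and any number of rows, and any selector $\whcS$, which may know $k$. There is an $\alpha$ with $\|\alpha\|_0=k$ and $\alpha_{\min}\ge(1-\eps)\sigma(\sqrt{\log\cC}+\sqrt{\log k})$ for which $\Pr(\whcS=\supp(\alpha))=o(1)$ as $\cC\to\infty$, uniformly in $k$, the design, and the selector.
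\end{theorem}

The same construction handles estimation, with no condition on $\alpha_{\min}$.

\begin{theorem}\label{thm:estimate}
Let $\eps,\cC,K$ be as in Theorem~\ref{thm:select}, and use the weights $w_T=1-\delta$ and $w_t=\delta/(T-1)$ for $t<T$. There is a polynomial-time estimator $\widetilde\alpha$ such that, uniformly over all $\alpha$ with $\|\alpha\|_0\le K$,
\[
\Pr\Big(\|\widetilde\alpha-\alpha\|_2^2\le(1+\eps)\,\sigma^2K\log(\cC/K)\Big)=1-o(1).
\]
\end{theorem}

\subsection{Discussion}
The levels fail in opposite ways. A fine level (large $t$) separates most of the support into small groups, but a few of its columns can be nearly spanned by others. For example, suppose a column has $d$ equal nonzero entries, and each of its rows is shared with $r$ further such columns that are otherwise disjoint. Then it lies within distance $\sqrt{d/r}$ of their span. A coarse level is less vulnerable in this way, but it becomes useful only after most of the support has been found.

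The MLT therefore proceeds from fine to coarse. Round $s$ starts with at most $Q^s$ mistakes, which makes levels $s$ and above usable. Fewer than $Q^x$ indices are crowded at level $x$, so an index that loses the finer levels belongs to a small, observable class and can be tested at a lower threshold. Serving these classes costs an energy of $4\sigma^2\log Q$ per level. The uncrowded indices can spare this much in the early rounds, when more mistakes are allowed, because
\begin{equation}\label{eq:budget}
\big(\sqrt{L-v}+\sqrt{\log k-v}\big)^2\le A_k^2-4v\qquad(0\le v\le\log k).
\end{equation}
To verify \eqref{eq:budget}, expand the square and use $(L-v)(\log k-v)\le(\sqrt{L\log k}-v)^2$.

The results have limitations. They concern one family of designs, whereas the conditions of \cite{bcj,cp} can be checked on any matrix. The bound $K$ must be at least a fixed power of $\cC$, although the true order $k$ may be as small as one. The size of $\cC$ needed for a given $\eps$ is far beyond practical use. Finally, we do not claim that $\Phi$ has the RIP, so the problem posed in \cite{tao} is not settled here.

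\section{Proofs}
Lemma~\ref{lem:hash} shows that a small set of labels can affect only a small set of indices. Lemma~\ref{lem:re} deduces a crude lower bound on $\|\Phi h\|_2$, which we use only to control the refitting step. Lemmas~\ref{lem:trim} and~\ref{lem:round} show that the MLT sees nearly clean Gaussian observations of all but a few coordinates, and Lemma~\ref{lem:budget} checks that these observations carry enough energy. The proofs of the theorems follow.

We first record some properties of the parameters. For every $\cL\subseteq[Q]$ with $|\cL|\le Q^{1-\delta}$,
\begin{equation}\label{eq:list}
\#\Big\{i:\Pr_{Y\in[D_0]}\big(\Con(i,Y)\in\cL\big)>\gamma\delta\Big\}\le\Lambda.
\end{equation}
Otherwise the uniform distribution on this set has min-entropy at least $\zeta n$. Fact~\ref{fact:con} then bounds its probability of landing in $\cL$ by $\zeta+Q^{\zeta-\delta}\le\gamma\delta$, a contradiction. Applying \eqref{eq:list} to the set of all outputs of $\lfloor\Lambda\rfloor+1$ indices shows that $Q^{1-\delta}<D_0(\Lambda+1)$. Hence
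\[
Q\le\Lambda^2,\qquad T\ge2,\qquad Q^{T-1}<K\le Q^T\le K\Lambda^2\le\cC.
\]
Each channel has at most $4\Lambda^{19}K$ rows, so $N\le\Lambda^{20}K\le K^{1+\eps}$. Every step of the construction takes deterministic polynomial time.

Both choices of weights are bounded below by a positive constant. For \eqref{eq:weights}, we have $w_t\ge(\log Q)/L\ge c_0$ when $t<T$. Also, with $b\doteq\sqrt{(\log K)/L}$,
\begin{equation}\label{eq:wT}
w_T\ge1-\Big(\frac{2b}{1+b}\Big)^2\ge\frac{1-b}{1+b}\ge\frac{1-b^2}{4}\ge\frac\eps4.
\end{equation}

Write $G_c\doteq\Phi_c^\tH\Phi_c$ and $\mu_t\doteq\Lambda^{-9}(Q^t/K)^{1/2}$. Distinct polynomials of degree less than $n$ agree at fewer than $n$ points, and $n/q_t\le\mu_t$. Thus, at level $t$, an off-diagonal entry of $G_c$ is at most $\mu_t$ within a cell and is zero between cells. If $J$ is the cell of $i$, then
\begin{equation}\label{eq:cell}
\big|((G_c-I)h)_i\big|\le\mu_t\|h_J\|_1\qquad\text{for all }h.
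\end{equation}
We also have
\begin{equation}\label{eq:slack}
\mu_t\le\Lambda^{-8},\qquad M_t\ge\Lambda^8,\qquad\mu_t^2M_t=\Lambda^{-8}.
\end{equation}

\begin{definition}[Affected Indices]
For $B\subseteq[Q]^t$, let $X_t(B)$ be the set of indices $i$ such that $H_{t,y}(i)\in B$ for more than a $\gamma$ fraction of the seeds $y$.
\end{definition}

\begin{lemma}\label{lem:hash}
If $B\subseteq[Q]^t$ and $|B|\le Q^t\Lambda^{-2}$, then $|X_t(B)|\le2\Lambda^3|B|$.
\end{lemma}
\begin{proof}
Assume $B\ne\emptyset$. Let $r$ be the least integer with $Q^r\ge\Lambda^2|B|$, so that $1\le r\le t$. Let $B'$ be the set of length-$r$ prefixes of members of $B$. For a string $v$ of length at most $r$, let $\nu(v)$ count the members of $B'$ that extend $v$. For $v$ of length less than $r$, the list
\[
\cL(v)\doteq\{a\in[Q]:\nu(va)>Q^{\delta-1}\nu(v)\}
\]
has at most $Q^{1-\delta}$ members. There are at most $2Q^{r-1}\le2\Lambda^2|B|$ such strings. By \eqref{eq:list}, all but $2\Lambda^3|B|$ indices $i$ therefore satisfy $\Pr_Y(\Con(i,Y)\in\cL(v))\le\gamma\delta$ for every $v$.

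Fix such an $i$. For a seed $y$, let $U$ count the positions $j\le r$ at which the $j$th symbol of $H_{r,y}(i)$ belongs to the list of the preceding prefix. Conditioning on $y_1,\dots,y_{j-1}$ gives $\E_yU\le\gamma\delta r$.

Now suppose $H_{t,y}(i)\in B$. Along the prefixes of $H_{r,y}(i)$, the count $\nu$ falls from $|B'|$ to $1$. It never increases, and at $r-U$ positions it falls by a factor of at least $Q^{1-\delta}$. Therefore $Q^{(1-\delta)(r-U)}\le|B|\le Q^r\Lambda^{-2}$, which implies $Q^{U+\delta r}\ge\Lambda^2$. Since $Q^{\delta r}\le\cC^\delta=\Lambda$, we get $U\ge\delta r$. By Markov's inequality this happens for at most a $\gamma$ fraction of the seeds, so $i\notin X_t(B)$.
\end{proof}

The next lemma is a weak restricted eigenvalue bound in the sense of \cite{brt}. Its logarithmic loss will be absorbed by powers of $\Lambda$.

\begin{lemma}\label{lem:re}
If $\|h\|_1\le4\sqrt K\|h\|_2$, then $\|h\|_2^2\le O(L)\,\|\Phi h\|_2^2$.
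\end{lemma}
\begin{proof}
Normalize $\|h\|_2=1$. The entries of magnitude below $1/(8\sqrt K)$ have total energy at most $1/2$. So there is a $\tau\in[1/(8\sqrt K),1]$ for which $V\doteq\{i:\tau\le|h_i|<2\tau\}$ satisfies $\|h_V\|_2^2=\Omega(1/L)$. Let $t\ge1$ be least with $Q^t\ge\tau^{-2}/64$. Then $t\le T$ and $Q^t\le\Lambda^2\tau^{-2}$.

Let $B$ consist of the level-$t$ labels whose cell $J$, for some seed, has $\mu_t\|h_J\|_1>\tau/2$. Then
\[
|B|\le8D\mu_t\sqrt K/\tau\le8D\Lambda^{-8}\tau^{-2}\le Q^t\Lambda^{-2}.
\]
By Lemma~\ref{lem:hash}, the energy of $h$ on $V\cap X_t(B)$ is $O(\Lambda^{-5})$. The energy on $V\setminus X_t(B)$ is therefore still $\Omega(1/L)$.

For $c=(t,y)$, let $v$ be the restriction of $h$ to $\{i\in V:H_{t,y}(i)\notin B\}$. On this set, \eqref{eq:cell} bounds both $|((G_c-I)h)_i|$ and $|((G_c-I)v)_i|$ by $|h_i|/2$. Consequently $|v^\tH G_ch|\ge\|v\|_2^2/2$ and $v^\tH G_cv\le3\|v\|_2^2/2$. The Cauchy--Schwarz inequality gives $\|\Phi_ch\|_2^2\ge\|v\|_2^2/6$. Averaging over the seeds, we obtain
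\[
\|\Phi h\|_2^2\ge\tfrac16w_t(1-\gamma)\|h_{V\setminus X_t(B)}\|_2^2=\Omega(1/L).\qedhere
\]
\end{proof}

We now turn to the noise. Put $\xi_{c,i}\doteq\varphi_{c,i}^\tH(f_c-\Phi_c\alpha)$. For fixed $i$, these variables are independent with laws $\CN(0,\sigma^2/p_c)$. For any $\wha$, the statistics in Step~2 satisfy
\begin{equation}\label{eq:z}
z_{c,i}=\alpha_i+\xi_{c,i}-\big((G_c-I)(\wha-\alpha)\big)_i.
\end{equation}
For $s<x$, define
\[
\omega_{s,x,i}\doteq W_{s,x}^{-1/2}\sum_{c=(t,y):\,s\le t<x}p_c\,\xi_{c,i}.
\]
This variable has law $\CN(0,\sigma^2)$. Hence $\Pr(|\omega_{s,x,i}|^2\ge\sigma^2\log R)\le1/R$ for every $R>0$.

Let $\cG_0$ be the event that $\sum_cp_c|\xi_{c,i}|^2\le4\sigma^2L$ for all $i$. Each sum is $\sigma^2$ times a sum of $TD$ independent unit exponentials. The Chernoff bound gives $\Pr(\cG_0^c)\le\cC\,2^{TD}e^{-2L}=O(1/\cC)$.

\begin{lemma}\label{lem:trim}
Assume $\cG_0$ and fix $i$ and $s<x$. Suppose that, at each of the levels $s,\dots,x-1$, we have $|z_{c,i}-\alpha_i-\xi_{c,i}|\le\sigma$ for all but a $3\gamma$ fraction of the seeds. Then the trimmed mean $u_i$ over these levels satisfies
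\[
\big|\sqrt{W_{s,x}}\,(u_i-\alpha_i)-\omega_{s,x,i}\big|\le\theta\sigma\sqrt L.
\]
\end{lemma}
\begin{proof}
Write $W=W_{s,x}$ and $\rho=3\gamma$. Let $\chi$ and $\widetilde\chi$ be the quantile functions of $\re\xi_{c,i}$ and $\re(z_{c,i}-\alpha_i)$ under the weights $p_c/W$. The hypothesis gives
\[
\chi(v-\rho)-\sigma\le\widetilde\chi(v)\le\chi(v+\rho)+\sigma\qquad(\rho<v<1-\rho).
\]
Let $\bar\chi$ and $d$ be the mean and standard deviation of $\chi$. By Cauchy--Schwarz, the integral of $\chi-\bar\chi$ over a set of measure $2\rho$ is at most $\sqrt{2\rho}\,d$ in magnitude, and so is its integral over the complement. Thus $\re(u_i-\alpha_i)$ differs from $\bar\chi$ by at most $\sqrt{2\rho}\,d/(1-2\rho)+\sigma\le2\sqrt\rho\,d+\sigma$.

The same holds for the imaginary parts. On $\cG_0$, the two variances sum to at most $4\sigma^2L/W$. The quantity in the lemma is therefore at most $4\sigma\sqrt{\rho L}+\sqrt2\sigma\le5\sigma\sqrt{\rho L}=\theta\sigma\sqrt L$.
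\end{proof}

The exceptional seeds in Lemma~\ref{lem:trim} may depend on the noise. This is why all rounds can use the same data. It relies on $\cG_0$, and hence on the number of channels being constant.

\begin{lemma}\label{lem:round}
There are sets $X_1^*,\dots,X_T^*$, depending only on $\cS$, with
\begin{equation}\label{eq:Xstar}
|X_t^*|\le(k/K)\,Q^{t-1}\Lambda^{-2},
\end{equation}
and an event $\cG\subseteq\cG_0$ of probability $1-O(1/\cC)$ on which the following holds. If round $s$ starts with $|F\triangle\cS|\le\min\{K,Q^s\}$, then there is a set $E$ with $|E|\le Q^{s-1}/\Lambda$ such that, for every $i\notin E$ and $t\ge s$:
\begin{enumerate}
\item[(a)] if $F$ crowds $i$ at level $t$, then $i\in X_t^*$;
\item[(b)] otherwise, $|z_{c,i}-\alpha_i-\xi_{c,i}|\le\sigma$ for all but a $3\gamma$ fraction of the channels $c$ of level $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_t^*$ consist of the level-$t$ labels whose cell, for some seed, contains more than $M_t/2$ members of $\cS$. Then $|B_t^*|\le2Dk/M_t=2D(k/K)Q^t\Lambda^{-10}$. Put $X_t^*\doteq X_t(B_t^*)$. Lemma~\ref{lem:hash} and $Q\le\Lambda^2$ give \eqref{eq:Xstar}.

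\emph{The event $\cG$.} By Lemma~\ref{lem:re}, $(\Phi_\cS^\tH\Phi_\cS)^{-1}$ exists and has norm $O(L)$. Let $\alpha^o$ be the least-squares fit supported on $\cS$, and put $g\doteq\alpha^o-\alpha$ and $r\doteq f-\Phi\alpha^o$. Then $\Phi_\cS^\tH r=0$. Each $\varphi_i^\tH r$ is a centered complex Gaussian of variance at most $\sigma^2$, and $g_\cS$ has law $\CN(0,\sigma^2(\Phi_\cS^\tH\Phi_\cS)^{-1})$.

Call a level-$t$ cell \emph{light} if it contains at most $2M_t$ members of $\cS$. If the cell of $i$ in channel $c$ is light, then $((G_c-I)g)_i$ has variance at most $O(L)\mu_t^2M_t\sigma^2\lesssim\sigma^2\Lambda^{-8}$. Let $\cG$ be the event that $\cG_0$ holds, that $\|\Phi^\tH r\|_\infty\le\lambda/2$, and that
\begin{equation}\label{eq:oracle}
|((G_c-I)g)_i|\le\sigma/2\quad\text{whenever the cell of $i$ in channel $c$ is light}.
\end{equation}
This event does not involve $F$. Gaussian tails and the union bound give $\Pr(\cG^c)=O(1/\cC)$.

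\emph{The refitting error.} Assume $\cG$, and put $\ell\doteq|F\triangle\cS|$ and $h\doteq\wha-\alpha^o$. Comparing the objective of Step~1 at $\wha$ and at $\alpha^o$ gives
\[
\|\Phi h\|_2^2\le2\re(r^\tH\Phi h)+2\lambda\|h_{\cS\setminus F}\|_1-2\lambda\|h_{(\cS\cup F)^c}\|_1.
\]
Since $2\re(r^\tH\Phi h)\le\lambda\|h_{\cS^c}\|_1$, it follows that
\[
\|\Phi h\|_2^2+\lambda\|h_{(\cS\cup F)^c}\|_1\le2\lambda\|h_{F\triangle\cS}\|_1\le2\lambda\sqrt\ell\,\|h\|_2.
\]
In particular $\|h_{\cS^c}\|_1\le3\sqrt\ell\|h\|_2$, and so $\|h\|_1\le4\sqrt K\|h\|_2$. Lemma~\ref{lem:re} now yields
\begin{equation}\label{eq:refit}
\|h\|_2^2\lesssim\sigma^2\ell,\qquad\|h_{\cS^c}\|_1\lesssim\sigma\ell.
\end{equation}

\emph{The set $E$.} For $t\ge s$, let $B_t$ consist of the level-$t$ labels whose cell $J$, for some seed, satisfies at least one of
\[
\mu_t\sqrt{2M_t}\,\|h_J\|_2>\sigma/4,\qquad\mu_t\|h_{J\setminus\cS}\|_1>\sigma/4,\qquad|J\cap(F\triangle\cS)|>M_t/2.
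\]
By \eqref{eq:slack} and \eqref{eq:refit}, $|B_t|\lesssim\ell\Lambda^{-8}\le Q^s\Lambda^{-8}$. Lemma~\ref{lem:hash} therefore applies, and $E\doteq\bigcup_{t\ge s}X_t(B_t)$ satisfies $|E|\lesssim Q^s\Lambda^{-5}$. Hence $|E|\le Q^{s-1}/\Lambda$.

Let $i\notin E$. For all but a $\gamma$ fraction of the seeds, its level-$t$ label is outside $B_t$. For these seeds, its cell $J$ satisfies $\big||J\cap F|-|J\cap\cS|\big|\le M_t/2$. If $F$ crowds $i$, the label therefore lies in $B_t^*$ for more than a $\gamma$ fraction of the seeds. This proves (a).

If $F$ does not crowd $i$, then for all but a $3\gamma$ fraction of the seeds the label is outside $B_t$ and $J$ is light. For these seeds, \eqref{eq:cell} gives
\[
|((G_c-I)h)_i|\le\mu_t\sqrt{2M_t}\,\|h_J\|_2+\mu_t\|h_{J\setminus\cS}\|_1\le\sigma/2.
\]
Since $\wha-\alpha=g+h$, claim (b) follows from \eqref{eq:z} and \eqref{eq:oracle}.
\end{proof}

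The number $R_{s,x}$ controls false inclusions. Its counterpart for omissions, which is used only in the analysis, is
\[
R'_{s,x}\doteq\begin{cases}(k/K)\,R_{s,x}/\Lambda,&x\le T,\\(k/\cC)\,R_{s,x},&x=T+1.\end{cases}
\]

\begin{lemma}\label{lem:budget}
With the weights \eqref{eq:weights}, if $R'_{s,x}>1$, then
\[
(1+\eps)\sqrt{W_{s,x}}\,A_k\ge\sqrt{\log R_{s,x}}+\sqrt{\log R'_{s,x}}+2\theta\sqrt L.
\]
\end{lemma}
\begin{proof}
We drop the subscripts $s,x$. First let $x\le T$. Then $W=4(\log R)/A_K^2$ and $\Lambda<R<K$. Put $a\doteq\sqrt{\log k/\log K}$ and $b\doteq\sqrt{(\log K)/L}$. Since $\log R\le\log K$, we have $\log R'\le\log R-\log(K/k)\le a^2\log R$. The inequality $(1-a)(1-b)\ge0$ gives
\[
\sqrt W A_k=\frac{2(1+ab)}{1+b}\sqrt{\log R}\ge(1+a)\sqrt{\log R}\ge\sqrt{\log R}+\sqrt{\log R'}.
\]
Moreover, $R>\Lambda$ and $A_K^2\le4L$ imply $W\ge\delta$. Thus $\eps\sqrt WA_k\ge\eps\sqrt{\delta L}=2\theta\sqrt L$.

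Now let $x=T+1$ and $v_0\doteq(s-1)\log Q$. Then
\[
W=1-4v_0/A_K^2,\qquad\log R=L-v_0+\delta L,\qquad\log R'=\log k-v_0+\delta L.
\]
Since $R'>1$, the number $v\doteq\max\{0,v_0-\delta L\}$ lies in $[0,\log k]$. Also $A_k^2-4v\le WA_k^2+4\delta L$, because $A_k\le A_K$. Using $v\le v_0$ and \eqref{eq:budget}, we obtain
\[
\sqrt{\log R}+\sqrt{\log R'}\le\sqrt{A_k^2-4v}+2\sqrt{\delta L}\le\sqrt WA_k+4\sqrt{\delta L}.
\]
Finally, $W\ge\eps/4$ by \eqref{eq:wT}, so $\eps\sqrt WA_k\ge10\sqrt{\delta L}\ge4\sqrt{\delta L}+2\theta\sqrt L$.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:select}]
The size and construction time of $\Phi$ were checked above. Put $X_{T+1}^*\doteq[\cC]$. For $1\le s<x\le T+1$, the definitions and \eqref{eq:Xstar} give
\[
|X_x^*|\le R_{s,x}Q^{s-1}/\Lambda,\qquad|X_x^*\cap\cS|\le R'_{s,x}Q^{s-1}/\Lambda.
\]
Define
\[
Z_{s,x}\doteq\big\{i\in X_x^*:|\omega_{s,x,i}|^2\ge\sigma^2\log R_{s,x}\big\}\cup\big\{i\in X_x^*\cap\cS:|\omega_{s,x,i}|^2\ge\sigma^2\log R'_{s,x}\big\}.
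\]
The sets $X_x^*$ are deterministic, so $\E|Z_{s,x}|\le2Q^{s-1}/\Lambda$. By Markov's inequality, outside an event of probability $O(1/\Lambda)\le\cC^{-\delta/2}$, the event $\cG$ holds and
\begin{equation}\label{eq:Z}
\sum_{x>s}|Z_{s,x}|\le Q^{s-1}/2\qquad\text{for every }s\in[T].
\end{equation}
We assume both from now on.

Suppose round $s$ starts with $|F\triangle\cS|\le\min\{K,Q^s\}$, and let $E$ be given by Lemma~\ref{lem:round}. We claim that the round classifies correctly every index $i$ outside $E\cup X_s^*\cup\bigcup_{x>s}Z_{s,x}$. By Lemma~\ref{lem:round}(a), $x\doteq x(i)$ exceeds $s$ and $i\in X_x^*$. By Lemma~\ref{lem:round}(b), Lemma~\ref{lem:trim} applies to $u_i$. If $i\notin\cS$, then
\[
\sqrt{W_{s,x}}\,|u_i|\le|\omega_{s,x,i}|+\theta\sigma\sqrt L<\sigma\big(\sqrt{\log R_{s,x}}+\theta\sqrt L\big),
\]
so $i$ is excluded. If $i\in\cS$, then $|\omega_{s,x,i}|^2<\sigma^2\log R'_{s,x}$, which forces $R'_{s,x}>1$. By Lemma~\ref{lem:budget},
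\[
\sqrt{W_{s,x}}\,|u_i|>\sqrt{W_{s,x}}\,\alpha_{\min}-\sigma\sqrt{\log R'_{s,x}}-\theta\sigma\sqrt L\ge\sigma\big(\sqrt{\log R_{s,x}}+\theta\sqrt L\big),
\]
so $i$ is included. This proves the claim.

By \eqref{eq:Xstar} and \eqref{eq:Z}, the round ends with at most $(\Lambda^{-1}+\Lambda^{-2}+1/2)Q^{s-1}<Q^{s-1}$ mistakes. Since $Q^{s-1}<K$, the hypothesis holds for the next round. It holds for round $T$ because $F=\emptyset$ and $k\le K\le Q^T$. Round $1$ therefore ends with fewer than one mistake, that is, with $F=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $\sigma=1$ and $a\doteq(1-\eps)A_k$. We spend part of the support on removing correlations among the columns, and then change measure.

\emph{Removing correlations.} For $U\subseteq[\cC]$, let $r_j$ be the projection of $\varphi_j$ onto the orthogonal complement of the columns in $U$. Start with $U=\emptyset$. While some $i$ has $\sum_j|\langle r_i,r_j\rangle|^2>2\cC/k$, add it to $U$. Since $\|r_i\|_2\le1$, each addition lowers $\sum_j\|r_j\|_2^2$ by more than $2\cC/k$. The process therefore stops with $|U|<k/2$ and
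\begin{equation}\label{eq:pinned}
\sum_j|\langle r_i,r_j\rangle|^2\le2\cC/k\qquad\text{for all }i.
\end{equation}
Let $V$ be a uniformly random subset of $U^c$ of size $m\doteq k-|U|$. Let $\alpha$ equal $a$ on $V$, have independent $\CN(0,M^2)$ entries on $U$, and vanish elsewhere. Let $M\to\infty$ with everything else fixed. Then $\alpha_{\min}\ge a$ with probability tending to one. The component of $f$ in the span of $\Phi_U$ becomes independent, in total variation, of $V$ and the remaining component. It thus suffices to show that $V$ is guessed correctly with probability $o(1)$ from the remaining component, which is $a\sum_{i\in V}r_i$ plus projected noise.

Let $P_V$ be the density of this component. When $V$ is the true set and $i\in V$,
\begin{equation}\label{eq:lr}
\log\big(P_V/P_{V\setminus\{i\}}\big)=a^2\|r_i\|_2^2+2a\re\langle r_i,\eta\rangle.
\end{equation}

\emph{A weakly observed index.} We claim that with probability $1-o(1)$ some $i\in V$ satisfies
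\begin{equation}\label{eq:weak}
\re\langle r_i,\eta\rangle\le-\|r_i\|_2\sqrt{\log k}+o(\sqrt L).
\end{equation}
If $\log k\le\sqrt L$, any fixed member of $V$ will do. So will a member with $\|r_i\|_2\le1/L$, if there is one.

For the remaining case, join distinct $i,j\in V$ when $|\langle r_i,r_j\rangle|>L^{-3}$. By \eqref{eq:pinned}, the expected average degree is at most $4L^6$. With probability $1-o(1)$ it is at most $L^7$, and Tur\'an's theorem gives an independent set of size at least $k/(2L^7+2)$. On this set, the Gaussian variables $-\re\langle r_i,\eta\rangle/\|r_i\|_2$ have variance $1/2$ and correlations at most $1/L$. By Slepian's comparison with the equicorrelated case, their maximum is at least $\sqrt{\log k}-o(\sqrt L)$ with probability $1-o(1)$. This proves the claim.

The function $v\mapsto v^2-2v\sqrt{\log k}$ is convex on $[0,a]$. So, for an index satisfying \eqref{eq:weak}, the quantity \eqref{eq:lr} is at most
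\[
\max\big\{0,(a-\sqrt{\log k})^2-\log k\big\}+o(L)\le\log(\cC/k)-\eps L/2.
\]
Here we used $k\le\cC^{1-\eps}$ and $-\sqrt{\log k}\le a-\sqrt{\log k}\le(1-\eps)\sqrt L$. Consequently, with probability $1-o(1)$,
\begin{equation}\label{eq:dom}
P_V\le\frac{\cC^{1-\eps/2}}{k}\sum_{|V'|=m-1}P_{V'},
\end{equation}
where $V'$ ranges over subsets of $U^c$.

\emph{Change of measure.} An optimal rule for guessing $V$ may be taken deterministic, so its decision regions are disjoint. Integrating \eqref{eq:dom} over them bounds the probability that the guess is correct and \eqref{eq:dom} holds by
\[
\frac{\cC^{1-\eps/2}}{k}\binom{\cC-|U|}{m-1}\Big/\binom{\cC-|U|}{m}=\frac{\cC^{1-\eps/2}}{k}\cdot\frac{m}{\cC-k+1}\le2\cC^{-\eps/2}.
\]
The probability of a correct guess is therefore $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $\wha$ minimize $\|a\|_1$ subject to the convex constraints
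\[
\sum_cp_c\big|\varphi_{c,i}^\tH(f_c-\Phi_ca)\big|^2\le4\sigma^2L\qquad(i\in[\cC]).
\]
Form $z_{c,i}$ as in Step~2, and let $u_i$ be the trimmed mean over level $T$ alone. Replace $u_i$ by zero unless $\sqrt{w_T}|u_i|>\sigma(\sqrt{\log(\Lambda\cC/K)}+\theta\sqrt L)$. Let $\widetilde\alpha_i$ be the projection of the result onto the disc of radius $\sigma L$ about $\wha_i$.

Assume $\cG_0$, so that $\alpha$ is feasible, and put $h\doteq\wha-\alpha$. Then $\|h\|_1\le2\|h_\cS\|_1\le2\sqrt K\|h\|_2$, and $\sum_cp_c|(G_ch)_i|^2\le16\sigma^2L$ for all $i$. Hence $\|\Phi h\|_2^2\le4\sigma\sqrt L\|h\|_1$, and Lemma~\ref{lem:re} gives
\[
\|h\|_2\lesssim\sigma\sqrt K,\qquad\|h\|_1\lesssim\sigma K.
\]
Since the $p_c$ are bounded below, we also have $|(G_ch)_i|\le\sigma L/2$ for all $c$ and $i$.

\emph{Large entries of $h$.} Let $\sigma L\le\tau\le\|h\|_2$ and $v\doteq K\sigma^2/\tau^2$, so that $1\lesssim v\le K$. Let $t\ge1$ be least with $Q^t\ge v$. Then $Q^t\lesssim\Lambda^2v$. Let $B$ consist of the level-$t$ labels whose cell $J$, for some seed, has $\mu_t\|h_J\|_1\ge\tau/2$. We have
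\[
|B|\le2D\mu_t\|h\|_1/\tau\lesssim\Lambda^{-9}\sqrt{Q^tv}\lesssim\Lambda^{-8}v.
\]
If $|h_i|\ge\tau$, then \eqref{eq:cell} places the label of $i$ in $B$ for every seed. By Lemma~\ref{lem:hash}, the number of such indices is $\lesssim\Lambda^{-5}v$. Summing over dyadic $\tau$, the entries with $|h_i|\ge\sigma L$ have total energy $\lesssim\Lambda^{-5}\sigma^2K$. At these entries $|\widetilde\alpha_i-\alpha_i|\le2|h_i|$, so they contribute $o(\sigma^2K)$ to the squared error.

\emph{The remaining entries.} Here the disc contains $\alpha_i$. The projection therefore cannot increase the error, and it keeps the error below $2\sigma L$. The number of level-$T$ labels with $\mu_T\|h_J\|_1>\sigma$ for some seed is $\lesssim K\Lambda^{-8}$. By Lemma~\ref{lem:hash}, they affect $\lesssim K\Lambda^{-5}$ indices, which again contribute $o(\sigma^2K)$.

For all other indices, Lemma~\ref{lem:trim} applies with $\omega_i\doteq\omega_{T,T+1,i}$, and $|\omega_i|\le2\sigma\sqrt L$ on $\cG_0$. An index outside $\cS$ survives the threshold only if $|\omega_i|^2>\sigma^2\log(\Lambda\cC/K)$, and its error is then $O(\sigma\sqrt L)$. By Markov's inequality, with probability $1-o(1)$ there are at most $K/\sqrt\Lambda$ such indices, and also $\sum_{i\in\cS}|\omega_i|^2\le\sigma^2K\sqrt L$. An index in $\cS$, whether it survives or not, satisfies
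\[
\sqrt{w_T}\,|\widetilde\alpha_i-\alpha_i|\le\sigma\sqrt{\log(\Lambda\cC/K)}+2\theta\sigma\sqrt L+|\omega_i|.
\]
Altogether,
\[
\|\widetilde\alpha-\alpha\|_2\le\sigma\sqrt{\frac K{1-\delta}}\Big(\sqrt{\log(\cC/K)}+\big(\sqrt\delta+2\theta+o(1)\big)\sqrt L\Big).
\]
Since $L\le\eps^{-1}\log(\cC/K)$ and $\sqrt\delta+2\theta\le\eps^{3/2}/10$, the square of the right side is at most $(1+\eps)\sigma^2K\log(\cC/K)$.
\end{proof}

\section{Conclusion}
When $\cC$ is polynomial in $K$, an explicit design with $K^{1+\eps}$ rows permits polynomial-time selection of every model of order at most $K$, at a signal strength within a factor $1+\eps$ of the best possible for any design. No prior on the support or on the values is needed, and the true order need not be known. With different weights, the design also attains the sharp constant for estimation. The argument does not give $K\,\mathrm{polylog}(\cC)$ rows, nor does it cover $K=\cC^{o(1)}$. Both restrictions enter through the condenser in Fact~\ref{fact:con}.

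\end{document}
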